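\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Cond}[Thm]{Condition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ord}{\operatorname{ord}}

\title[A sharp rationality criterion for weighted hypersurfaces]
{A sharp rationality criterion for weighted hypersurfaces with many weights equal to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide which very general weighted hypersurfaces of degree at least $4$ and of large dimension are stably rational, assuming that more than half of the weights equal $1$.
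There is no restriction on the index.
The answer is the elementary degree criterion, and the proportion one half cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Okada \cite{Ok1}, extending work of Totaro \cite{To}, showed that very general smooth weighted hypersurfaces of small index are not stably rational.
For ordinary hypersurfaces the restriction on the index has since been removed.
After the logarithmic bound of Schreieder \cite{Sc}, Hotchkiss \cite{Ho} treated degree at least $5$ in all dimensions, and B\"ohning, von Bothmer, Pirutka and Zhang \cite{BBPZ} treated degree $4$.
In this article we look for the exact boundary between the rational and the stably irrational weighted hypersurfaces.

We work over $\C$.
Let $X_d \subset \PP(a_0,\dots,a_{n+1})$ be a weighted hypersurface of degree $d$, and put
\[
a_{\max} = \max_i a_i, \qquad m = |\{\, i \mid a_i = 1 \,\}|, \qquad k = |\{\, i \mid a_i > 1 \,\}|.
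\]
We always assume $d \ge a_{\max}$, and we do not assume quasi-smoothness.
We say that the {\it degree criterion} holds if
\[
d < 2 a_{\max}, \quad \text{or} \quad d = 2 a_{\max} \text{ and the weight } a_{\max} \text{ occurs at least twice}.
\]
The equation is then linear in a suitable coordinate, so an irreducible $X_d$ is rational or a cone.

For very general quasi-smooth terminal Fano threefolds, stable rationality is equivalent to the degree criterion.
This is due to Okada \cite{Ok2}, apart from the cubic threefold, which is treated in \cite{EGS}.
Okada asked whether the criterion remains necessary for rationality in higher dimension, and Esser \cite{Es} found counterexamples.
We prove that it is necessary as soon as the weight $1$ is in the majority and the dimension is large.

\begin{Thm} \label{thm1}
Let $X$ be a very general weighted hypersurface of degree $d \ge 4$.
Assume that $m \ge 26$ and $m \ge k$, and that $m > k$ if $d = 5$.
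Then the following are equivalent.
\begin{enumerate}
\item $X$ is rational.
\item $X$ is stably rational.
\item $X$ is retract rational.
\item The degree criterion holds.
\end{enumerate}
\end{Thm}

This is deduced from \cite{BBPZ} and the next two theorems.

\begin{Thm} \label{thm2}
Let $X$ be a very general weighted hypersurface of degree $d \ge 5$ for which the degree criterion fails.
Assume that $m \ge 22$ and $m \ge k$, and that $m > k$ if $d = 5$.
Then $X$ is not retract rational.
\end{Thm}

\begin{Thm} \label{thm3}
A very general quartic double space $X_4 \subset \PP(1^{n+1},2)$ of dimension $n \ge 25$ is not retract rational.
\end{Thm}

Quartic double spaces of dimension $3$ and $4$ are treated in \cite{Vo} and \cite{HPT}.
The inequality $m \ge k$ is optimal: one more weight can make the hypersurface rational.

\begin{Cor} \label{cor1}
Let $a \ge 3$ and $m \ge 22$.
A very general $X_{2a+1} \subset \PP(1^m,a^k)$ is rational if $k > m$, and is not retract rational if $k \le m$.
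The same holds for $a = 2$ when $k \ne m$.
\end{Cor}

The degree criterion fails for all of these hypersurfaces.
For smooth weighted hypersurfaces, the dimension bound of \cite[Corollary 1.4]{Ok1}, which depends on the index, can be replaced by an absolute one.

\begin{Cor} \label{cor2}
A very general smooth well formed weighted hypersurface of dimension at least $25$ is not retract rational, unless it is a linear cone, a quadric or possibly a cubic.
\end{Cor}

We do not settle the case of cubics, nor that of $X_5 \subset \PP(1^m,2^m)$.
The constants $22$ and $25$ are not optimized.
Our obstruction comes from $R$-equivalence, and we make no claim about decompositions of the diagonal.

The proofs use a degeneration to a hypersurface which is singular along a non-uniruled variety, with an anisotropic quadric as transversal cone.
Several ingredients come from earlier work.
\begin{itemize}
\item Controlling the boundary of a special fiber by an anisotropic monomial form is an idea of Schreieder \cite{Sc}.
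\item Degenerating along a non-linear subvariety, with different weights on the normal directions, is the main device of \cite{BBPZ}.
\item Specialization of $R$-equivalence is used in \cite{Ko} and \cite{CTP}, and Newton polytopes in \cite{NO}.
\end{itemize}
Two further points are needed here.
First, a variable of weight $(d-1)/2$ has only linear forms available as coefficients of its square.
To reach $k = m$, the degeneration must leave the square class of every coordinate unused.
Second, for quartic double spaces the trivial square class is occupied by the variable of weight $2$.
There we use a form whose anisotropy is proved by Hodge theory.

Section \ref{sec:pre} collects standard facts, and Section \ref{sec:deg} contains the degeneration argument.
Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec:pf2} and \ref{sec:pf3}.
Section \ref{sec:sup} gives a variant which needs far fewer weights equal to $1$.
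Theorem \ref{thm1} and the corollaries are proved in Section \ref{sec:cor}.

\section{Preliminaries} \label{sec:pre}

\subsection{Retract rationality and $R$-equivalence}

A variety is {\it retract rational} if the identity of some dense open subset factors through an open subset of a projective space.
Stably rational varieties are retract rational.
For a proper variety $X$ over a field $L$, {\it $R$-equivalence} on $X(L)$ is generated by the relations $\gamma(0) \sim \gamma(\infty)$ for morphisms $\gamma \colon \PP^1_L \to X$.

\begin{Lem}[{\cite[\S\S 8.5--8.6]{KS}}] \label{lem:R}
Let $X$ be a smooth projective retract rational variety over a field $K$ of characteristic $0$.
For every extension $L/K$, any two points of $X(L)$ are $R$-equivalent.
\end{Lem}

If $X$ is singular, the conclusion still holds for points of the smooth locus, as one sees on a resolution.

In a complex family, a very general fiber is identified with the geometric generic fiber by an isomorphism of the ground fields \cite[Lemma 2.1]{Vi}.
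Hence it is enough to disprove retract rationality of the generic fiber over one algebraically closed extension of its ground field.

\subsection{Anisotropic forms}

\begin{Lem} \label{lem:springer}
Let $E$ be a field and let $\tau = (\tau_1,\dots,\tau_l)$ be variables.
For $\epsilon \in \{0,1\}^l$, let $q_\epsilon$ be a quadratic form over $E[\tau]$, possibly in no variables, whose reduction at $\tau = 0$ is anisotropic over $E$.
Then the orthogonal sum of the forms $\tau^\epsilon q_\epsilon$ is anisotropic over $E(\tau)$.

In particular, a diagonal form whose entries are Laurent monomials with pairwise distinct exponent vectors modulo $2$ is anisotropic.
\end{Lem}

\begin{proof}
Use the lexicographic valuation $E(\tau)^* \to \mathbb{Z}^l$.
The value of $\tau^\epsilon q_\epsilon$ on a non-zero vector is non-zero and has valuation congruent to $\epsilon$ modulo $2$.
So the values of different summands cannot cancel.
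\end{proof}

\subsection{Non-uniruled hypersurfaces in tori}

Let $T \subset (\C^*)^N$ be a subtorus of dimension at least $2$.
The coordinates restrict to characters of $T$.
We call $T$ {\it balanced} if $0$ is an interior point of their convex hull.
Equivalently, a linear functional on the character lattice which is non-negative on all coordinates is zero.

\begin{Lem} \label{lem:torus}
Let $T$ be balanced.
Let $\mu$ be a monomial and $\xi$ a coordinate such that $\mu/\xi$ is a primitive character of $T$, and put $T_0 = (\mu = \xi) \subset T$.
Let $q$ be a quadratic form over $\C[T]$ which is anisotropic over $\C(T_0)$.
Then there is a polynomial $\ell$ of degree $1$ in the coordinates such that $S = (\mu = \ell) \subset T$ is smooth, irreducible and not uniruled, and $q$ is anisotropic over $\C(S)$.
\end{Lem}

\begin{proof}
Choose a countable algebraically closed field $E_0 \subset \C$ over which $q$ is defined.
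Put $\ell = \xi + \ell'$, where the $N+1$ coefficients of $\ell'$ are algebraically independent over $E_0$.
Up to a scalar, $\mu - \ell$ is then a general Laurent polynomial on $T$ with its given support, and $0$ is an interior point of its Newton polytope.
By \cite{Kh}, $S$ is smooth and irreducible, and its geometric genus is the number of interior lattice points.
This number is positive, so $S$ is not uniruled.

There is a valuation ring $\OO \subset \C$ containing $E_0$, with residue field $E_0$, whose maximal ideal contains the coefficients of $\ell'$.
To obtain it, complete these coefficients to a transcendence basis, take a monomial valuation with independent positive values, and extend it to $\C$.
The scheme $(\mu = \ell) \subset T_{\OO}$ has special fiber $T_0$ and is smooth along it.
Its local ring at the generic point of $T_0$ is therefore a valuation ring of $\C(S)$ with residue field $E_0(T_0)$.
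A non-trivial zero of $q$ over $\C(S)$ could be rescaled and reduced to one over $E_0(T_0)$, and there is none.
\end{proof}

\section{Degenerations along non-uniruled subvarieties} \label{sec:deg}

Let $V \subset \C[x_1,\dots,x_N]$ be a finite dimensional vector space whose general member is irreducible.
Let $S \subset \A^N$ be an irreducible subvariety of positive dimension.
Let $R$ be the local ring of $\A^N$ at the generic point of $S$, and let $E = \C(S)$ be its residue field.

\begin{Cond} \label{cd}
There are a regular system of parameters of $R$, divided into blocks $B_1,\dots,B_b$, and elements $F_1,\dots,F_b \in V$ with the following properties.
\begin{enumerate}
\item $F_i \equiv q_i(B_i)$ modulo the ideal generated by $B_1,\dots,B_{i-1}$, where $q_i$ is a quadratic form with coefficients in $R$.
\item The reduction $q$ of $q_1 \perp \dots \perp q_b$ is anisotropic over $E$.
\item Some $z_* \in B_1$ belongs to $V$.
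\item $S$ is not uniruled.
\end{enumerate}
\end{Cond}

\begin{Prop} \label{prop:crit}
Under Condition \ref{cd}, the hypersurface defined by a very general member of $V$ is not retract rational.
\end{Prop}

Put $\nu_i = 3^{b-i}$ and $W = 2\nu_1$.
Choose $G \in V \otimes \C[[t]]$ with coefficients algebraically independent over $\C(t)$, and set
\begin{equation} \label{eq:F}
F = \sum_{i=1}^b t^{W - 2\nu_i} F_i + t^{W-\nu_1} z_* + t^{W+1} G.
\end{equation}
Let $X$ be the closure of $(F=0)$ in $\PP^N$ over $\C((t))$.
The coefficients of $F$ are algebraically independent over $\C$, so $X$ is a base change of the generic member.

Let $L = E((t^{1/e}))$ for some $e \ge 1$, with $\val(t) = 1$.
The generic point of $S$ defines a point $\sigma = (\sigma_1,\dots,\sigma_N) \in \A^N(E)$.
A point $p \in \A^N(M)$, where $M$ is a valued extension of $L$, {\it reduces to $\sigma$} if $\val(x_j(p) - \sigma_j) > 0$ for all $j$.
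Every element of $R$ then has an integral value at $p$, and this value reduces to its class in $E$.
Let $\mathcal{U} \subset X(L)$ be the set of points which reduce to $\sigma$.

\begin{Lem} \label{lem:point}
The set $\mathcal{U}$ contains a smooth point of $X$.
\end{Lem}

\begin{proof}
Lift a transcendence basis of $E$ to elements $h_j \in R$.
Together with the parameters, they are \'etale coordinates at $\sigma$.
Consider the points reducing to $\sigma$ at which $h_j = h_j(\sigma)$, $z_* = t^{\nu_1}\zeta$, and all other parameters vanish.
Since $\nu_1 > 2\nu_i$ for $i>1$, we have there
\[
t^{-W} F = \zeta + c \zeta^2 + t H, \qquad c \in E, \quad H \in E[\zeta][[t]].
\]
By Hensel's lemma this has a simple root $\zeta \in tE[[t]]$.
\end{proof}

\begin{Lem} \label{lem:tube}
Let $M$ be a real valued extension of $L$ whose residue field is $E$ or a purely transcendental extension of $E$.
If $p \in X(M)$ reduces to $\sigma$, then $\val(z(p)) \ge \nu_i$ for every $z \in B_i$.
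In particular, $\val(h(p)) \ge 1$ for every polynomial $h$ vanishing on $S$.
\end{Lem}

\begin{proof}
Among the elements $z(p)/t^{\nu_i}$, for all $i$ and all $z \in B_i$, let $\lambda$ be one of smallest valuation.
Suppose that $\val(\lambda) < 0$.
Write $z(p) = t^{\nu_i} \lambda \zeta_z$.
The $\zeta_z$ are integral and one of them equals $1$.

Divide the equation $F(p)=0$ by $t^W\lambda^2$.
The difference $F_i - q_i(B_i)$ is an $R$-linear combination of parameters in blocks $B_j$ with $j<i$.
Each of its terms contributes an element of valuation at least $\nu_j - 2\nu_i - \val(\lambda) > 0$.
The last two terms of \eqref{eq:F} also contribute elements of positive valuation.
The reduction of the equation is therefore $q(\bar\zeta) = 0$.
This is impossible, since $q$ remains anisotropic over a purely transcendental extension.
\end{proof}

\begin{Lem} \label{lem:closed}
The set $\mathcal{U}$ is a union of $R$-equivalence classes.
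\end{Lem}

\begin{proof}
Let $\gamma \colon \PP^1_L \to X_L$ satisfy $\gamma(0) \in \mathcal{U}$, and write $x_j(s) \in L(s)$ for its coordinates.
For $\rho \in \mathbb{R}$, let $\val_\rho$ be the valuation of $L(s)$ given by
\[
\val_\rho \Big( \sum c_i s^i \Big) = \min_i \, (\val(c_i) + i\rho).
\]
Its residue field is $E$ or a rational function field over $E$.
For $f \ne 0$, the function $\rho \mapsto \val_\rho(f)$ is continuous and piecewise linear, with finitely many pieces, integral slopes and rational constant terms.
The set
\[
I = \{\, \rho \mid \val_\rho(x_j(s) - \sigma_j) > 0 \text{ for all } j \,\}
\]
is open, and it contains all large $\rho$ because $\gamma(0) \in \mathcal{U}$.

We claim that $I = \mathbb{R}$.
Otherwise the complement has a largest element, which is rational.
After enlarging $e$ and rescaling $s$, we may assume that this element is $0$.
By continuity, the $x_j(s)$ are integral for $\val_0$.
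Let $\bar x_j \in E(s)$ be their reductions.

If $\val_0(f) = 0$, then $\val_\rho(f) = \rho \ord_{s=0}(\bar f)$ for small $\rho>0$.
Since all positive $\rho$ lie in $I$, this gives $\bar x_j(0) = \sigma_j$ for all $j$.
Since $0 \notin I$, some $\bar x_j$ is not constant.
Now let $h$ be a polynomial vanishing on $S$.
By Lemma \ref{lem:tube}, $\val_\rho(h(x(s))) \ge 1$ for $\rho>0$, and hence for $\rho = 0$.
Thus $h(\bar x) = 0$.

We have obtained a non-constant rational curve over $E$ in the closure of $S$, passing through the generic point $\sigma$.
So $S$ is uniruled, a contradiction, and the claim follows.

Letting $\rho \to -\infty$, we see that each $x_j(s)$ is regular at $\infty$ and that $\val(x_j(\infty) - \sigma_j) > 0$.
Hence $\gamma(\infty) \in \mathcal{U}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
Suppose that $X$ is retract rational over the algebraic closure of $\C((t))$.
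Then, for some $e$, it is retract rational over $K = \C((t^{1/e}))$ and has a smooth $K$-point.
This point is not in $\mathcal{U}$, because $\sigma \notin \A^N(\C)$.
By Lemmas \ref{lem:point} and \ref{lem:closed}, there are two smooth $L$-points of $X$ which are not $R$-equivalent.
This contradicts Lemma \ref{lem:R}.
\end{proof}

We apply the proposition in the affine chart $\A^{n+1}$ where a coordinate of weight $1$ is set equal to $1$.
There $V$ is the space of polynomials of weighted degree at most $d$.

\section{Proof of Theorem \ref{thm2}} \label{sec:pf2}

Write $m = 16 + 3j + \varepsilon$ with $j \ge 2$ and $0 \le \varepsilon \le 2$.
We name the $m-1$ affine coordinates of weight $1$ as follows:
\begin{gather*}
\alpha,\ \beta,\ \gamma,\ \bar\alpha,\ \bar\beta,\ \bar u, \qquad
u_i,\ \tilde u_i,\ r_i \quad (1 \le i \le 3), \\
x_l,\ \tilde x_l,\ \bar x_l \quad (1 \le l \le j), \qquad
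f_i \quad (1 \le i \le \varepsilon).
\end{gather*}
The coordinates of weight greater than $1$ are $y_1,\dots,y_k$.

We impose a sequence of binomial relations on the coordinates of weight $1$.
The first one is $\alpha\beta = \gamma$.
To it we attach the polynomial
\[
\kappa_0 (\alpha\beta - \gamma)^2 \in V, \qquad
\kappa_0 = \begin{cases} \alpha & \text{if } d = 5, \\ \alpha \tilde u_3 & \text{if } d \ge 6. \end{cases}
\]
The other relations have the form $\xi \cdot \eta = \zeta$.
They are listed below in order, each with two coordinates $c$ and $g$.
The rows involving $l$ are repeated for $1 \le l \le j$, and a row involving $f_i$ is present only if $i \le \varepsilon$.
\[
\begin{array}{l|c|c}
\ \xi \cdot \eta = \zeta & c & g \\ \hline
\alpha \cdot u_1 = \tilde u_1 & \beta & u_1 \\
\beta \cdot u_2 = \tilde u_2 & \alpha & u_2 \\
\beta \cdot u_3 = \tilde u_3 & \alpha & u_3 \\
u_1 \cdot r_1 = u_2 & \alpha & r_1 \\
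u_2 \cdot r_2 = u_3 & \beta & r_1 \\
u_3 \cdot r_3 = u_1 & \beta & r_3 \\
\alpha \cdot \bar\alpha = r_2 & \beta & \bar\alpha \\
\beta \cdot \bar\beta = r_2 & \alpha & r_3 \\
u_1 \cdot \bar u = r_2 & \alpha & \bar u \\
\alpha \cdot x_l = \tilde x_l & \beta & x_l \\
x_l \cdot \bar x_l = r_2 & \alpha & \bar x_l \\
x_2 \cdot u_2 = f_1 & \alpha & f_1 \\
x_2 \cdot \tilde u_2 = f_2 & \alpha & f_2
\end{array}
\]
In every row, an earlier relation says that $c\xi$ equals a coordinate $\xi'$.
Modulo that relation,
\begin{equation} \label{eq:gadget}
c g\, (\xi\eta - \zeta)^2 \equiv g\, (\xi\xi'\eta^2 - 2\xi'\eta\zeta + c\zeta^2).
\end{equation}
The right hand side has degree at most $5$, so it lies in $V$.
We attach it to the row.

Each relation expresses one new coordinate as a Laurent monomial.
So together they define a subtorus $T \subset (\C^*)^{m-1}$ with free coordinates
\[
\alpha,\ \beta,\ u_1,\ u_2,\ u_3,\ x_1,\dots,x_j.
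\]

\begin{Lem}
The torus $T$ is balanced.
\end{Lem}

\begin{proof}
Let $\lambda$ be a functional which is non-negative on all coordinates.
Since $r_1r_2r_3 = 1$ on $T$, it vanishes on the $r_i$.
The relations with right hand side $r_2$ then show that it vanishes on $\alpha$, $\beta$, $u_1$ and the $x_l$.
Finally it vanishes on $u_2 = u_1r_1$ and $u_3 = u_2r_2$.
\end{proof}

We will cut $T$ by one more equation $u_1x_2 = \ell$, with $\ell$ of degree $1$.
To it we attach the polynomial \eqref{eq:gadget} with
\[
(\xi,\eta,\zeta,c,g) = (u_1,x_2,\ell,\alpha,\tilde u_2).
\]
Call $\kappa_0$ and all the products $cg$, including this last one, the {\it coefficients}.
Put $T_0 = (u_1x_2 = x_1) \subset T$.

\begin{Lem} \label{lem:classes}
On $T_0$, the constant $1$, the $m-1$ coordinates and the coefficients are pairwise distinct modulo squares, with the single exception $\kappa_0 = \alpha$ for $d=5$.
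\end{Lem}

\begin{proof}
Modulo squares, each of these monomials is a monomial in the $u_i$ and $x_l$ multiplied by one of $1,\alpha,\beta,\alpha\beta$.
The table lists the second factor according to the first.
\[
\begin{array}{c|l|l}
\text{first factor} & 1 \text{ and the coordinates} & \text{coefficients other than } \kappa_0 \\ \hline
1 & 1,\ \alpha,\ \beta,\ \alpha\beta & \\
u_1 & 1,\ \alpha & \beta \\
u_2 & 1,\ \beta & \alpha,\ \alpha\beta \\
u_3 & 1,\ \beta & \alpha \\
u_1u_2 & 1 & \alpha,\ \beta \\
u_1u_3 & 1 & \alpha,\ \beta \\
u_2u_3 & 1,\ \alpha,\ \beta & \alpha\beta \\
u_1u_2u_3 & 1 & \alpha \\
x_l & 1,\ \alpha & \beta \\
u_2u_3x_l & 1 & \alpha \\
u_2x_2 & 1,\ \beta & \alpha,\ \alpha\beta
\end{array}
\]
No row contains a repetition, and the first factors remain distinct after the substitution $x_1 = u_1x_2$.
For $d \ge 6$, the class $\alpha\beta u_3$ of $\kappa_0$ does not occur in the table.
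\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $e_i = d - 2\deg y_i$.
Since the degree criterion fails, all $e_i$ are non-negative and at most one is zero.
By the assumption on $k$, we can choose distinct monomials $\mu_1,\dots,\mu_k$ among $1$ and the coordinates of weight $1$ such that
\begin{itemize}
\item $\mu_i = 1$ if $e_i = 0$, and
\item $\mu_i \ne \alpha$ for all $i$ if $d=5$.
\end{itemize}
Then $\mu_i y_i^2 \in V$.

Let $q$ be the diagonal form whose entries are the coefficients and the $\mu_i$.
It is anisotropic over $\C(T_0)$ by Lemmas \ref{lem:classes} and \ref{lem:springer}.
Lemma \ref{lem:torus} gives $\ell$ such that $S = (u_1x_2 = \ell) \subset T$ is smooth and not uniruled, and $q$ is anisotropic over $\C(S)$.
Embed $S$ in $\A^{n+1}$ by setting all $y_i = 0$.

As parameters along $S$ take, in this order,
\[
\alpha\beta-\gamma, \qquad \text{the binomials } \xi\eta-\zeta, \qquad u_1x_2-\ell, \qquad y_1,\dots,y_k,
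\]
each forming its own block.
The attached polynomials and the $\mu_iy_i^2$ satisfy Condition \ref{cd}, with $z_* = \alpha\beta-\gamma$.
Proposition \ref{prop:crit} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm3}} \label{sec:pf3}

In degree $4$ we cannot start from the square of a quadric.
Together with $w^2$, where $w$ is the coordinate of weight $2$, it would give an isotropic form.
We first construct a replacement.

\subsection{An anisotropic form of rank six}

Let $Q$ be a very general quadratic form on $\bigwedge^2\C^6$.
Its restriction to $\bigwedge^2\C^5$ is also very general.
For $N = 5,6$, put $G_N = \operatorname{Gr}(2,N)$, and let $\pi \colon Y_N \to G_N$ be the double cover $w^2 = Q$.
It is smooth of dimension $2N-4$.
We write $B$ for the branch divisor and $\iota$ for the covering involution.

Let $\Pi \cong \PP^{N-2}$ be the subvariety of $G_N$ formed by the lines through a given point of $\PP^{N-1}$.
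The {\it order} of an $(N-2)$-cycle $\Sigma$ on $Y_N$ is the number $\Sigma \cdot \pi^*[\Pi]$.

\begin{Lem} \label{lem:NL}
The $\iota$-anti-invariant part $H^-$ of $H^{2N-4}(Y_N,\mathbb{Q})$ contains no non-zero Hodge class.
\end{Lem}

\begin{proof}
We first show that the monodromy representation on $H^-$ is irreducible.
In a general pencil $Q_0 + sQ_1$, $s \in \A^1$, each singular double cover has one node.
Its monodromy is the reflection in a vanishing cycle, which lies in $H^-$.
The monodromy along a large circle is $\iota$, which acts on $H^-$ as $-1$.
Hence no non-zero element of $H^-$ is orthogonal to all vanishing cycles, and they span $H^-$.
They are conjugate up to sign, since the discriminant is irreducible.
By the Picard--Lefschetz formula, a non-zero invariant subspace contains one vanishing cycle, and therefore all of them.

For very general $Q$, the Hodge classes form an invariant subspace.
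It thus suffices to show that $H^-$ is not purely of type $(N-2,N-2)$.

Since $G_N \setminus B$ is affine, the anti-invariant cohomology of $Y_N$ vanishes outside the middle degree.
The anti-invariant part of $\pi_*\Omega^p$ is $\Omega^p(\log B)(-1)$ by \cite[Lemma 3.16]{EV}.
So the Hodge numbers of $H^-$ are, up to sign, the numbers $\chi_p = \chi(\Omega^p(\log B)(-1))$.
Put $c(p,l) = \chi(G_N,\Omega^p(l))$.
The exact sequences
\begin{gather*}
0 \to \Omega^p(\log B)(-2) \to \Omega^p \to \Omega^p_B \to 0, \\
0 \to \Omega^p_B(-2) \to \Omega^{p+1}|_B \to \Omega^{p+1}_B \to 0
\end{gather*}
give
\[
\chi_p = c(p,1) + \sum_{i \ge 1} (-1)^i \big( c(p+i,2i+1) - c(p+i,2i-1) \big).
\]

The terms are computed by Bott's theorem \cite[Chapter 4]{We}.
We have $\Omega^{2N-4-i}(l) = \bigwedge^i T_{G_N}(l-N)$.
Its irreducible summands correspond to the partitions $\lambda = (\lambda_1,\lambda_2)$ of $i$.
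With $\lambda'$ the conjugate partition, their shifted weights are
\[
(\lambda_1 + l,\ \lambda_2 + l - 1,\ N-2-\lambda'_{N-2},\ \dots,\ 1-\lambda'_1).
\]
A summand is acyclic if two of these entries coincide.
\begin{itemize}
\item For $N=5$ and $p=4$, the only non-zero term is $c(6,5) = 1$. So $\chi_4 = 1$.
\item For $N=6$ and $p=5$, the only non-zero terms are $c(6,3) = 1$, from the weight $(5,2,4,3,1,0)$, and $c(8,7) = 15$. So $\chi_5 = -16$.
\end{itemize}
In both cases $p \ne N-2$, and the lemma follows.
\end{proof}

The variety $Y_5$ is a Gushel--Mukai sixfold, and the value $h^{4,2} = 1$ agrees with \cite{DK}.

\begin{Lem} \label{lem:order}
Every algebraic $(N-2)$-cycle $\Sigma$ on $Y_N$ has even order.
\end{Lem}

\begin{proof}
Consider the quadrics $\ell^2 + Q'$, where $\ell$ is a linear form not vanishing on $\Pi$ and $Q'$ is a general quadric containing $\Pi$.
By Bertini's theorem, the branch divisor is smooth away from $\Pi \cap (\ell=0) \cong \PP^{N-3}$.
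Along this locus its differential is a general section of the twisted conormal bundle of $\Pi$.
That bundle is globally generated of rank $N-2$, so the section has no zero.
Hence the double cover is smooth, and $\Pi$ splits in it.

By parallel transport, $\pi^*[\Pi] = A + \iota A$ for some integral cohomology class $A$ on $Y_N$.
By Lemma \ref{lem:NL}, the rational class of $\Sigma$ is $\iota$-invariant.
So the order of $\Sigma$ is $2\,\Sigma \cdot A$.
\end{proof}

\begin{Lem} \label{lem:seed}
Put $v = (1,v_1,\dots,v_4,0)$ and $z = (0,z_1,\dots,z_5)$.
The quadratic form $w^2 - Q(v \wedge z)$ in $w,z_1,\dots,z_5$ is anisotropic over $\C(v_1,\dots,v_4)$.
\end{Lem}

\begin{proof}
Let $\PP^4 = \PP(\C^5) \subset \PP^5$, and put
\[
J = \{\, (x,y) \in \PP^4 \times Y_6 \mid x \text{ lies on the line } \pi(y) \,\}.
\]
A non-trivial zero of the form has $z \ne 0$, so it gives a rational section of $J \to \PP^4$.
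The closure of this section is a $4$-cycle $\Gamma$ of degree $1$ over $\PP^4$.

The other projection $g \colon J \to Y_6$ is the blow-up of $Y_5$, which has codimension $2$.
By the blow-up formula for Chow groups, $\Gamma$ is rationally equivalent to $g^*\Sigma + \Gamma'$.
Here $\Sigma$ is a $4$-cycle on $Y_6$, and $\Gamma'$ is the inverse image in the exceptional divisor of a $3$-cycle $\Sigma'$ on $Y_5$.
The degrees of $g^*\Sigma$ and $\Gamma'$ over $\PP^4$ are the orders of $\Sigma$ and $\Sigma'$.
Both are even by Lemma \ref{lem:order}, a contradiction.
\end{proof}

\subsection{The degeneration}

Write $n = 4h+1+\varepsilon$ with $h \ge 6$ and $0 \le \varepsilon \le 3$.
We name the $n$ affine coordinates of weight $1$ as follows:
\[
u,\ \bar u, \qquad v_i,\ \bar v_i,\ y_i \ \ (1 \le i \le h), \qquad p_i \ \ (2 \le i \le h), \qquad f_i \ \ (1 \le i \le \varepsilon).
\]
Put $v = (1,v_1,\dots,v_5)$, $y = (u,y_1,\dots,y_5)$ and $z = y - uv = (0,z_1,\dots,z_5)$.
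The first block and its polynomial are
\[
B_1 = \{w,z_1,\dots,z_5\}, \qquad F_1 = w^2 - Q(v \wedge y) = w^2 - Q(v \wedge z).
\]
Both $F_1$ and $z_* = z_1$ lie in $V$.

The next blocks each consist of one binomial $P$.
The table gives a monomial $\kappa$, and a polynomial of degree at most $4$ which is congruent to $\kappa P^2$ modulo the earlier parameters.
The first row is taken for $i = 6,\dots,h$ in turn.
The third and fourth rows are taken alternately, for $i = 2,\dots,h$.
\[
\begin{array}{l|l|l}
P & \kappa & \text{polynomial} \\ \hline
y_i - uv_i & v_1v_{i-1} & v_1v_{i-1}y_i^2 - 2y_1v_{i-1}v_iy_i + y_1y_{i-1}v_i^2 \\
v_1\bar v_1 - 1 & u & y_1v_1\bar v_1^2 - 2y_1\bar v_1 + u \\
p_i - v_{i-1}v_i & y_i\bar v_{i-1} & y_i\bar v_{i-1}p_i^2 - 2y_iv_ip_i + y_iv_{i-1}v_i^2 \\
v_i\bar v_i - 1 & y_{i-1} & y_ip_i\bar v_i^2 - 2y_{i-1}v_i\bar v_i + y_{i-1} \\
u\bar u - 1 & v_5 & y_5u\bar u^2 - 2y_5\bar u + v_5
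\end{array}
\]
These binomials and $z_1,\dots,z_5$ define a torus $T$ in the subspace where $w$ and the $f_i$ vanish.
Its free coordinates are $u,v_1,\dots,v_h$.
Their inverses are coordinates as well, so $T$ is balanced.

The remaining parameters are the $f_i$ and $p_2 - \ell$, where $\ell$ has degree $1$.
We attach to them, as far as they are present, the quartics
\[
y_1v_3f_1^2, \qquad y_1v_4f_2^2, \qquad y_2v_4f_3^2, \qquad y_2v_5(p_2-\ell)^2.
\]
Let $q$ be the resulting quadratic form over $\C[T]$, and put $T_0 = (p_2 = v_h) \subset T$.

\begin{Lem} \label{lem:aniso4}
The form $q$ is anisotropic over $\C(T_0)$.
\end{Lem}

\begin{proof}
On $T_0$ we have $v_h = v_1v_2$.
Thus $\C(T_0) = E(\tau)$, where
\[
E = \C(v_1,\dots,v_4), \qquad \tau = (u,v_5,\dots,v_{h-1}).
\]
The form $q$ is the orthogonal sum of $w^2 - Q(v \wedge z)$ and a diagonal form.
Modulo squares, the diagonal entries are among
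\begin{gather*}
v_5, \qquad v_1v_i \ \ (5 \le i \le h-1), \qquad u, \qquad uv_i \ \ (1 \le i \le h-1), \\
uv_{i-1}v_i \ \ (2 \le i \le h-1), \quad uv_1v_2v_{h-1}, \quad uv_1v_3, \quad uv_1v_4, \quad uv_2v_4, \quad uv_2v_5,
\end{gather*}
each occurring at most once.
These classes are pairwise distinct, and each involves a variable of $\tau$.

Group the entries according to their $\tau$-part.
Each group is $\tau^\epsilon$, with $\epsilon \ne 0$, times a monomial form which is anisotropic over $E$.
The summand with $\epsilon = 0$ is $w^2 - Q(v \wedge z)$.
Its reduction at $v_5 = 0$ is anisotropic by Lemma \ref{lem:seed}.
We conclude by Lemma \ref{lem:springer}.
\end{proof}

By Lemmas \ref{lem:aniso4} and \ref{lem:torus}, we can choose $\ell$ so that $S = (p_2 = \ell) \subset T$ satisfies Condition \ref{cd}.
Theorem \ref{thm3} now follows from Proposition \ref{prop:crit}.

\section{A supplemental result} \label{sec:sup}

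If the large weights stay away from $d/2$, far fewer weights equal to $1$ are needed.
Let $k_e$ be the number of indices $i$ with $a_i > 1$ and $d - 2a_i \le e$.

\begin{Thm} \label{thm:sup}
Let $d \ge 5$ and $m \ge 22$, and put $s = \lfloor (m-19)/3 \rfloor$.
Assume that the degree criterion fails and that
\[
k_e \le m - 1 + \sum_{i=2}^{e} \binom{s}{i} \qquad \text{for all } e \ge 1.
\]
Then a very general $X_d$ is not retract rational.
\end{Thm}

\begin{proof}
In the proof of Theorem \ref{thm2}, we may take for the $\mu_i$ any monomials with $\deg \mu_i \le e_i$ whose classes on $T_0$ differ from each other and from those of the coefficients.

Every class in Lemma \ref{lem:classes} involves at most one of the $s = j-1$ variables $x_2,\dots,x_j$.
So we may use the constant $1$, the coordinates other than $\alpha$, and all products of at least two distinct variables among $x_2,\dots,x_j$.
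For $e \ge 1$, the number of these monomials of degree at most $e$ is the right hand side of the inequality.
We also have $k_0 \le 1$.
It remains to assign the monomials in order of increasing $e_i$.
\end{proof}

\begin{Rem}
The orders of magnitude are optimal.
Consider $X_{2a+e} \subset \PP(1^m,a^k)$ with $1 \le e < a$.

For fixed $e$, Theorem \ref{thm:sup} applies for $k$ up to a constant multiple of $m^e$.
On the other hand, $X$ is rational for $k > \binom{m+e-1}{e}$, by the argument given for Corollary \ref{cor1} below.

For $e \ge s$, the theorem applies for $k \le 2^s$, so $m$ need only be logarithmic in the dimension.
On the other hand, $X$ is birational to a quadric bundle of rank $k+1$ over $\PP^{m-1}$.
By the Tsen--Lang theorem it is rational for $k \ge 2^{m-1}$.
\end{Rem}

\section{Proof of Theorem \ref{thm1} and the corollaries} \label{sec:cor}

\begin{proof}[Proof of Theorem \ref{thm1}]
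The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are clear.

Assume (4).
If $d < 2a_{\max}$, the equation is linear in a coordinate of weight $a_{\max}$.
In the other case, its part of degree $2$ in the coordinates of weight $a_{\max}$ is a constant quadratic form in at least two variables.
This form has a zero, so the equation is linear in one of these coordinates after a linear change.
In both cases the coordinate does occur, since $X$ is general.
So $X$ is rational.

Assume that (4) fails.
For $d \ge 5$, apply Theorem \ref{thm2}.
For $d=4$, either $k=1$ and $X$ is a quartic double space of dimension $m-1 \ge 25$, or $k=0$ and $X$ is an ordinary quartic.
The first case is Theorem \ref{thm3}.
In the second case $X$ has no decomposition of the diagonal by \cite[Theorem 1.1]{BBPZ}, and hence is not retract rational by \cite{CTP}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
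The negative statements follow from Theorem \ref{thm2}.
The equation has the form
\[
\sum_{i=1}^m x_i\, q_i(y_1,\dots,y_k) + \sum_{l=1}^k g_l(x)\, y_l + g(x) = 0,
\]
where the $q_i$ are quadratic forms.
If $k > m$, the $q_i$ have a common non-trivial zero.
After a linear change of the $y_l$, the equation has degree $1$ in $y_1$.
So $X$ is rational.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Suppose that $X$ is not a linear cone.
By \cite[Lemma 3.10]{Ok1}, the weights are pairwise coprime, their product divides $d$, and $d \ge 2a_{\max}$.
If $d \le 3$, then all weights equal $1$ and $X$ is a quadric or a cubic.
If $d = 4$, we apply Theorem \ref{thm3} or \cite{BBPZ}.

Let $d \ge 5$.
The degree criterion fails, since no weight greater than $1$ is repeated.
If $d \ge \sum a_i$, then $X$ is not uniruled, so we may assume $d < \sum a_i$.
If $k \le 3$, then $m = n+2-k \ge 24$.
If $k \ge 4$, then the product of the weights is at least $k!\, a_{\max}$, and hence
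\[
m > d - k\, a_{\max} \ge (k! - k)\, a_{\max} \ge \max\{22,k\}.
\]
In both cases Theorem \ref{thm2} applies.
\end{proof}

\end{document}
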